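\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{examples}[equation]{Examples}
\newtheorem{notn}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\para}[1]{\par\medskip\noindent\refstepcounter{equation}%
  \textbf{\theequation. #1.}\ }
\newcommand{\supsect}[2]{\par\bigskip\begin{center}\textbf{#1.\ \ #2}\end{center}\par}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\Ss}{\mathcal S}
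\newcommand{\Sa}{\mathcal S_\ast}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\bL}{\mathbf L}
\newcommand{\bR}{\mathbf R}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Wu}{W^\bullet}
\newcommand{\op}{^{\mathrm{op}}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Stem}{Stem}
\begin{document}
\title{Level functors and optimal truncations of mapping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 55T15; secondary: 55T05, 55Q15, 55U35}
\keywords{Unstable Adams spectral sequence, mapping algebra, derived functor,
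truncation, Whitehead product}

\begin{abstract}
We express the $E_r$-term of the spectral sequence obtained by applying an
arbitrary homotopy functor to a (co)simplicial resolution in terms of derived
functors of the $(r-2)$-truncated mapping algebra. Conversely, these $E_r$-terms
determine that truncation. For the unstable Adams spectral sequence of every
nonzero ring spectrum, and every $r\geq3$, the $(r-3)$-truncation does not suffice.
\end{abstract}
\maketitle

\section{Introduction}

The unstable Adams spectral sequence and its relatives are all built in the same
way. One resolves a space $Y$ by a cosimplicial space $\Wu$ whose terms lie in a
fixed class $\A$, applies a functor $T$, and takes the homotopy spectral sequence
of $T\Wu$. The $E_2$-term depends only on the sets $[Y,A]$, for $A\in\A$, and the
primary operations between them.

Baues, Blanc and Chorny \cite{BBC} proposed to describe the later terms by means
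of the \emph{mapping algebra} $\fM Y\colon A\mapsto\map(Y,A)$. They call $T$
\emph{level} if, for each $r$, the $E_r$-term depends only on the Postnikov
truncation $P^{r-2}\fM Y$. Their main result \cite[Theorem C]{BBC} is that
$T=\map(Z,-)$ is level, provided that $\A$ consists of the generalized
Eilenberg--Mac~Lane spaces over $R=\Fp$ or $\QQ$, and that $Y$ is $R$-good. For
simplicial resolutions by spheres, they verify the same property for
abelianization, suspension and wedge.

Our purpose is to show that \emph{every} functor is level, with no restriction on
the coefficients or on the space, and that the index $r-2$ is exactly right.

\para{Earlier work}
Blanc and Ghosh \cite[Theorem C]{BG} proved a stable version of the theorem of
\cite{BBC}, for $HR$ with $R$ a commutative ring, $Z$ finite and $Y$ good. See
\cite{BB2} for another description of the stable terms, and \cite{Ps} for the
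synthetic one. That the $E_r$-term of a \emph{given} (co)simplicial space is
determined by a system of Postnikov windows is due to Baues and Blanc \cite{BB1};
see also Blanc and Meadows \cite{BM}. The underlying comparison of the Tot and
Postnikov towers is a form of Deligne's d\'ecalage, treated in
\cite[Theorem 4.7]{An} and \cite[\S6]{Le}. We prove the version we need, so as to
include the fringe. Balderrama and Pstr\k{a}gowski \cite{BP1,BP2} study models of
the homotopy $n$-categories of a theory, their derived functors, and the
resulting decompositions of mapping spaces. We use the same notion of derived
functor.

Theorem A below combines these ideas with the observation that the windows of any
functor descend to the truncation of $\A$. We know of no earlier lower bounds of
the kind given in Theorem C.

\para{Outline}
Section \ref{cma} introduces mapping algebras and their truncations, and Section
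\ref{css} describes spectral sequences in terms of windows. Write $T[a,b]$ for
the functor which retains the homotopy groups of $T$ in degrees $a$ through $b$.
In Section \ref{cdf} we define its derived functor $\bR T[a,b]$ on
$(b-a)$-truncated mapping algebras, and prove:

\begin{thma}
Let $E$ be any ring spectrum, $Y\to\Wu$ an $E$-resolution of any pointed space,
and $T$ any homotopy functor of pointed spaces. For $r\geq2$ put
$\fX=P^{r-2}\fM Y$. For all $t\geq s\geq0$, the spectral sequence of $T\Wu$ has
\[
E_r^{s,t}\cong\Img\bigl(\pi_{t-s}\bR T[t,t+r-2](\fX)\to
\pi_{t-s}\bR T[t-r+2,t](\fX)\bigr).
\]
The differentials $d_2,\dots,d_{r-1}$ also depend functorially on $\fX$, and the
derived functors may be computed from any resolution of $\fX$.
\end{thma}
\noindent See Theorem \ref{tmain}, which holds in any pointed $\infty$-category
with finite limits. Its simplicial counterpart is Theorem \ref{tsimp}. There is
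also a converse:

\begin{thmb}
Two spaces have equivalent $(r-2)$-truncated mapping algebras if and only if
their $E_r$-terms are isomorphic, naturally in the functor $T$.
\end{thmb}
\noindent See Theorem \ref{tconv}. Finally, in Section \ref{copt} we show that
the truncation cannot be lowered for any nonzero ring spectrum:

\begin{thmc}
For each $r\geq3$ there are simply connected three-cell complexes $C$ and $C'$
such that, for every ring spectrum $E\neq0$,
\[
P^{r-3}\fM C\simeq P^{r-3}\fM C'\qquad\text{and}\qquad
P^{r-2}\fM C\not\simeq P^{r-2}\fM C'.
\]
The $E_r$-term of the unstable $E$-Adams spectral sequence does not factor
through $P^{r-3}\fM$. For $E=H\Fp$, $H\QQ$ or a Morava $K$-theory, there is a
bidegree in which $E_r$ vanishes for $C$ but not for $C'$.
\end{thmc}
\noindent See Theorem \ref{topt}, which also gives a counterexample in each
filtration $s$. Proposition \ref{psimpopt} is the analogue for resolutions by
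spheres.

\begin{notn}
We work with $\infty$-categories \cite{Lu}, so all limits and colimits are
homotopy invariant, and ``functor'' includes every homotopy functor between model
categories. Functors on large categories are taken in a larger universe. We write
$\Ss$ and $\Sa$ for spaces and pointed spaces. A map is \emph{$c$-connected} if
its fibers are $(c-1)$-connected. Ring spectra and their modules are taken in the
stable homotopy category.

Let $P^b$ be the Postnikov section, with $P^{-1}X=\ast$ and $P^\infty X=X$. The
\emph{windows} of $X\in\Sa$ are
\[
X[a,b]:=\fib(P^bX\to P^{a-1}X)\qquad(0\leq a\leq b+1),
\]
and we set $X[a,b]:=X[0,b]$ for $a<0$. There are natural maps
$X[a,b]\to X[a',b']$ for $a\geq a'$ and $b\geq b'$. Windows of diagrams are formed
objectwise.
\end{notn}

\section{Mapping algebras}\label{cma}

We use a homotopy invariant form of the notions in \cite[\S1]{BBC}.

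\supsect{\ref{cma}.A}{Sketches and resolutions}

\begin{defn}
Let $\C$ be a pointed $\infty$-category with finite limits. A \emph{dual sketch}
is a full subcategory $\A\subseteq\C$, closed under finite products and $\Omega$,
each of whose objects is a retract of a homotopy group object lying in $\A$. The
\emph{mapping algebra} of $Y\in\C$ is $\fM Y:=\map(Y,-)\colon\A\to\Sa$.

A \emph{resolution} of $Y$ is a coaugmented cosimplicial object $Y\to\Wu$, with
all $W^j\in\A$, such that $[\Wu,A]\to[Y,A]$ is a weak equivalence of simplicial
sets for each $A\in\A$. If one exists, $Y$ is \emph{resolvable}.

A \emph{sketch} $\B\subseteq\C$ is a dual sketch in $\C\op$. It gives rise to
mapping algebras $\fM_\B Y:=\map(-,Y)$ and simplicial resolutions
$W_\bullet\to Y$.
\end{defn}

\begin{examples}\label{egs}
(a) For a ring spectrum $E$, let $\A_E\subseteq\Sa$ consist of the retracts of the
spaces $\Omega^\infty M$, for $M$ an $E$-module. Every pointed space has a
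resolution \cite[\S4.9]{Bo2}, which we call an \emph{$E$-resolution}. The spectral
sequence of $\map(Z,\Wu)$ is the unstable $E$-Adams spectral sequence
\cite{BK1,BT,Bo2}. Any smaller dual sketch containing a resolution of $Y$ may be
used as well, such as one with a cardinality bound as in \cite{BBC}.

(b) The retracts of $E$-modules form a dual sketch in spectra, which yields the
stable Adams spectral sequence.

(c) Wedges of spheres form a sketch in pointed connected spaces. Every object is
resolvable, and $|W_\bullet|\simeq Y$ \cite{St}.
\end{examples}

\begin{lemma}\label{lres}
If $Y\to\Wu$ is a resolution and $0\leq a\leq b\leq\infty$, then
$|(\fM\Wu)[a,b]|\to(\fM Y)[a,b]$ is an equivalence.
\end{lemma}

\begin{proof}
It suffices to evaluate at a homotopy group object $A$. Since windows preserve
products, $\map(\Wu,A)[a,b]$ is a homotopy group object in simplicial spaces, so it
satisfies the $\pi_\ast$-Kan condition. Thus there is a spectral sequence
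\cite[B.3, B.5]{BF} from $\pi_s\pi_t$ of this simplicial space to $\pi_{s+t}$ of
its realization. We have $\pi_t\map(\Wu,A)=[\Wu,\Omega^tA]$ and $\Omega^tA\in\A$,
so the spectral sequence is concentrated in $s=0$, where it gives the homotopy
groups of $\map(Y,A)[a,b]$. The augmentation is therefore an $H$-map of group-like
$H$-spaces inducing isomorphisms on $\pi_\ast$.
\end{proof}

\supsect{\ref{cma}.B}{Truncations and stems}

\para{Truncated mapping algebras}\label{strunc}
Let $P^n\A$ be obtained by applying $P^n$ to the mapping spaces of $\A$. If
$\mathcal D$ has $n$-truncated mapping spaces, then
\begin{equation}\label{equniv}
\Fun(P^n\A,\mathcal D)\to\Fun(\A,\mathcal D)\quad\text{is an equivalence}
\end{equation}
\cite[\S2.3.4]{Lu}. In particular, the \emph{$n$-truncated mapping algebra}
$P^n\fM Y$ may be regarded as a functor on either $\A$ or $P^n\A$. Maps of
truncated mapping algebras are natural transformations. A functor is
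\emph{reduced} if it preserves $\ast$. Reduced functors to $\Ss$, and all maps
between them, are canonically pointed.

For $V\in\A$, the functor $P^n\fM V$ is corepresented by $V$ in $P^n\A$. A
\emph{resolution} of $\fX\in\Fun(P^n\A,\Ss)$ is a cosimplicial object $V^\bullet$
of $P^n\A$ together with an equivalence $|P^n\fM V^\bullet|\simeq\fX$. It need not
lift to $\A$. By Lemma \ref{lres}, a resolution of $Y$ yields one of $P^n\fM Y$.

\begin{lemma}\label{lpizero}
A map $P^n\fM Y\to P^n\fM Y'$ which is bijective on $\pi_0$ is an equivalence.
\end{lemma}

\begin{proof}
For reduced $\fX$ there is a map $\fX(\Omega^kA)\to\Omega^k\fX(A)$, natural in
$\fX$. It is bijective on $\pi_0$ when $\fX=P^n\fM Y$ and $k\leq n$. So the given
map is an isomorphism on all homotopy groups at the base point. At a homotopy
group object $A$ it is an $H$-map, since both functors preserve products, and
hence it is an equivalence. Any other $A$ is a retract of such an object.
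\end{proof}

\begin{defn}[cf.\ \cite{BB1}]
Let $I_n$ be the poset of pairs $(a,b)$ with $0\leq a\leq b+1\leq a+n+1$, with an
arrow $(a,b)\to(a',b')$ if $a\geq a'$ and $b\geq b'$. Let
$\Stem_n\subseteq\Fun(I_n,\Sa)$ be the full subcategory of those $Q$ for which
each $Q_{a,b}$ is $(a-1)$-connected and $b$-truncated. The \emph{$n$-stem} of
$X\in\Sa$ is the diagram $(a,b)\mapsto X[a,b]$.
\end{defn}

\begin{lemma}\label{lkey}
The mapping spaces of $\Stem_n$ are $n$-truncated. Hence the $n$-stem of any
functor $T\colon\A\to\Sa$ factors through $P^n\A$, uniquely and naturally in $T$.
\end{lemma}

\begin{proof}
The space $\map(Q,Q')$ is a limit of the pointed mapping spaces
$\map(Q_{a,b},Q'_{a',b'})$, over the arrows $(a,b)\to(a',b')$. Here $Q_{a,b}$ can
be built from the base point with cells of dimension $\geq a$, and $Q'_{a',b'}$ is
$b'$-truncated. As $b'-a\leq b'-a'\leq n$, each of these spaces is $n$-truncated,
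and so is their limit. Now apply \eqref{equniv}.
\end{proof}

\section{Spectral sequences and windows}\label{css}

In this section we describe the $E_{n+2}$-term of a (co)simplicial space in terms
of its $n$-stem.

\supsect{\ref{css}.A}{Simplicial spaces}

Let $X$ be a simplicial pointed connected space. Its homotopy spectral sequence,
with $E^2_{s,t}=\pi_s\pi_tX$, is that of the tower $\{|P^tX|\}_t$
\cite[Appendix B]{BF}. Realization preserves fiber sequences with termwise
connected base, so the fiber of $|P^bX|\to|P^{a-1}X|$ is $|X[a,b]|$. The usual
description of the spectral sequence of a tower therefore reads
\begin{equation}\label{eqsimp}
E^{n+2}_{s,t}=\Img\bigl(\pi_{s+t}|X[t,t+n]|\to\pi_{s+t}|X[t-n,t]|\bigr).
\end{equation}
For $n\geq1$, the differential $d^{n+1}$ is induced by the connecting map of the
realization of
\begin{equation}\label{eqfib}
X[t+n,t+n]\to X[t,t+n]\to X[t,t+n-1].
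\end{equation}

\supsect{\ref{css}.B}{Cosimplicial spaces}

\para{The Tot tower}
For a pointed cosimplicial space $X$, put
$\Tot^{[a,b]}X:=\fib(\Tot_bX\to\Tot_{a-1}X)$, where $\Tot_j=\ast$ for $j<0$, and
put $F_j:=\Tot^{[j,j]}$. The Bousfield--Kan spectral sequence
\cite[IX.4, X.6]{BK1} has $E_1^{s,t}=\pi_{t-s}F_sX=N^s\pi_tX$ and
\begin{equation}\label{eqbk}
E_r^{s,t}=\Img\bigl(\pi_{t-s}\Tot^{[s,s+r-1]}X\to
\pi_{t-s}\Tot^{[s-r+1,s]}X\bigr)
\end{equation}
for $t\geq s\geq0$. These are pointed sets when $t=s$. Let
$\cZ_r^{s,t}\subseteq E_2^{s,t}$ consist of the elements surviving to $E_r$, so
that $E_r^{s,t}$ is a quotient of $\cZ_r^{s,t}$. We use two standard facts.
\begin{enumerate}
\item[(T1)] A termwise $c$-connected map induces $(c-j)$-connected maps on
$\Tot_j$ and on $\Tot^{[a,j]}$.
\item[(T2)] If $X$ is termwise $c$-truncated, all fibers of
$\Tot_jX\to\Tot_{j-1}X$ are $(c-j)$-truncated. In particular
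$\Tot X\simeq\Tot_{c+1}X$, and $\Tot X\to\Tot_cX$ is an inclusion of components.
\end{enumerate}
The first holds because $\Tot_j$ is a limit over the $j$-dimensional poset of
nonempty subsets of $\{0,\dots,j\}$. The second holds because each fiber is a
space of extensions from $\partial\Delta^j$ to $\Delta^j$ of a map into a
$c$-truncated space.

\begin{prop}\label{pdec}
For $t\geq s\geq0$ there is a natural isomorphism
$E_2^{s,t}\cong\pi_{t-s}\Tot X[t,t]$. It identifies $\cZ_{n+2}^{s,t}$ with the
image of $\pi_{t-s}\Tot X[t,t+n]$, and induces
\[
E_{n+2}^{s,t}\cong\Img\bigl(\pi_{t-s}\Tot X[t,t+n]\to
\pi_{t-s}\Tot X[t-n,t]\bigr).
\]
For $n\geq1$ and $t>s$, the differential $d_{n+1}$ on $E_{n+1}^{s,t}$ is induced by
the connecting map of $\Tot$ applied to \eqref{eqfib}.
\end{prop}

\begin{proof}
For the first assertions we may replace $X$ by $\Omega^{t-s}X$, and so assume
$t=s$. Put $U=X[s,s+n]$, $V=X[s-n,s]$, and $b=s+n+1$.

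\smallskip\noindent\textbf{Step A.} By (T2), $\Tot^{[s,b]}P^{s-1}X$ is
contractible. Thus we have maps
\[
\pi_0\Tot^{[s,b]}X\cong\pi_0\Tot^{[s,b]}X[s,\infty]\to\pi_0\Tot^{[s,b]}U
\to\pi_0\Tot_bU\cong\pi_0\Tot U.
\]
The first arrow is onto by (T1), since $X[s,\infty]\to U$ is $b$-connected. The
second is onto because $\Tot_{s-1}U$ is connected, again by (T1). The last
isomorphism is (T2). Call the composite surjection $\alpha_n$.

\smallskip\noindent\textbf{Step B.} Put $a=s-n-1$, and consider
\[
\pi_0\Tot V\to\pi_0\Tot_sV\cong\pi_0\Tot^{[a,s]}V\to\pi_0\Tot^{[a,s]}P^sX
\cong\pi_0\Tot^{[a,s]}X.
\]
The first arrow is injective by (T2). The two isomorphisms come from (T1), which
shows that $\Tot_{a-1}V$ is simply connected and that the map induced by
$X\to P^sX$ is $1$-connected. The second arrow is the identity if $a<0$. Otherwise
it is injective, because $V=\fib(P^sX\to P^aX)$ and $\pi_1\Tot^{[a,s]}P^aX=0$ by
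(T2). Call the composite injection $\beta_n$.

\smallskip\noindent\textbf{Step C.} The map in \eqref{eqbk}, for $r=n+2$, is the
composite of $\alpha_n$, the map $\pi_0\Tot U\to\pi_0\Tot V$, and $\beta_n$. Indeed,
both are identified with the natural map
$\pi_0\Tot^{[s,b]}X[s,\infty]\to\pi_0\Tot^{[a,s]}P^sX$. This identifies the two
images. The maps $\alpha_n$ and $\beta_n$ are compatible as $n$ varies, so
comparison with $n=0$ gives the assertions about $E_2$ and $\cZ_{n+2}$.

\smallskip\noindent\textbf{Step D.} Now let $i=t-s\geq1$ and $b=s+n+1$, and write
\eqref{eqfib} as $K\to U\to U'$. An element of $E_{n+1}^{s,t}$ is represented by a
class $v$ in $\pi_i\Tot^{[s,b-1]}X\cong\pi_i\Tot^{[s,b-1]}X[t,\infty]$. Its
differential is represented by the boundary $\partial v$ in
\[
\pi_{i-1}F_bX\cong\pi_{i-1}F_bU\cong\pi_{i-1}F_bK=N^b\pi_{t+n}X.
\]
The classes $v$ and $u=\alpha_{n-1}(v)\in\pi_i\Tot U'$ agree in
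$\pi_i\Tot_{b-1}U'$. Hence their images come from a single element of $\pi_i$ of
the pullback
\[
\Tot_{b-1}U\times_{\Tot_{b-1}U'}\Tot_bU'.
\]
The map from $\Tot_bU$ to this pullback has fiber $F_bK$, so that element has a
boundary $z\in\pi_{i-1}F_bK$. By naturality for the two projections, $z$ maps to
$\partial v$ in $\pi_{i-1}F_bU$, and to the image of $\partial u$ in
$\pi_{i-1}\Tot_bK$. Since $\pi_{i-1}\Tot K\to\pi_{i-1}\Tot_bK$ is injective by
(T2), $\partial v$ represents $\partial u\in\pi_{i-1}\Tot K=E_2^{b,t+n}$.
\end{proof}

\section{Truncated derived functors}\label{cdf}

By Lemma \ref{lkey}, the windows of length $\leq n$ of any functor are defined on
the $n$-truncated sketch. We now derive them there.

\begin{defn}
For $U\colon P^n\A\to\Sa$ and $\fX\in\Fun(P^n\A,\Ss)$, let
\[
\bR U(\fX):=\map_{\Fun(P^n\A,\Ss)}(\fX,U),
\]
pointed by the constant map. For a sketch $\B$ and $U\colon P^n\B\to\Sa$, let
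$\bL U\colon\Fun(P^n\B\op,\Ss)\to\Sa$ be the colimit-preserving extension of $U$.
\end{defn}

\begin{prop}\label{pder}
For any resolution $V^\bullet$ of $\fX$ we have
$\bR U(\fX)\simeq\Tot U(V^\bullet)$, and dually
$\bL U(\fX)\simeq|U(V_\bullet)|$. If $Y\to\Wu$ is a resolution, then naturally
\[
\bR U(P^n\fM Y)\simeq\map_{\Fun(\A,\Ss)}(\fM Y,U)\simeq\Tot U(\Wu).
\]
\end{prop}

\begin{proof}
The first statement follows from the Yoneda lemma, since $\fX$ is the realization
of the (co)representable functors associated to the resolution. Restricting to
$\A$ and composing with $\fM Y\to P^n\fM Y$ gives a map from $\bR U(P^n\fM Y)$ to
$\map(\fM Y,U)$. Lemma \ref{lres}, for the windows $[0,n]$ and $[0,\infty]$,
identifies its source and target with $\Tot U(\Wu)$.
\end{proof}

\supsect{\ref{cdf}.A}{Simplicial resolutions}

\begin{thm}\label{tsimp}
Let $T$ be any functor from a sketch $\B$ to pointed connected spaces, let
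$W_\bullet\to Y$ be a resolution, and put $\fX=P^n\fM_\B Y$. The spectral sequence
of $TW_\bullet$ has
\[
E^{n+2}_{s,t}\cong\Img\bigl(\pi_{s+t}\bL T[t,t+n](\fX)\to
\pi_{s+t}\bL T[t-n,t](\fX)\bigr).
\]
The terms $E^2,\dots,E^{n+2}$ and the differentials $d^2,\dots,d^{n+1}$ depend
functorially on $\fX$.
\end{thm}

\begin{proof}
By Lemmas \ref{lres} and \ref{lkey} and Proposition \ref{pder}, the
$I_n$-diagrams $\bL T[a,b](\fX)$ and $|(TW_\bullet)[a,b]|$ are equivalent. Apply
\eqref{eqsimp} and \eqref{eqfib}.
\end{proof}

This includes the three functors of \cite[\S4.A]{BBC}; for the wedge, use the
sketch $\B\times\B$.

\supsect{\ref{cdf}.B}{Cosimplicial resolutions}

Write $E_r^{s,t}(T;Y)$, for $r\geq2$, for the spectral sequence of $T\Wu$, where
$Y\to\Wu$ is a resolution.

\begin{thm}\label{tmain}
Let $\A$ be a dual sketch, $T\colon\A\to\Sa$ any functor, $Y$ resolvable, and
$\fX=P^n\fM Y$. For $t\geq s\geq0$ there is an isomorphism, natural in $T$ and $Y$,
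\[
E_{n+2}^{s,t}(T;Y)\cong\Img\bigl(\pi_{t-s}\bR T[t,t+n](\fX)\to
\pi_{t-s}\bR T[t-n,t](\fX)\bigr).
\]
Every map $P^n\fM Y\to P^n\fM Y'$, with $Y'$ resolvable, functorially induces maps
$E_k(T;Y')\to E_k(T;Y)$ for $2\leq k\leq n+2$. They are induced by the map on
$E_2$, and commute with $d_2,\dots,d_{n+1}$.
\end{thm}

\begin{proof}
By Lemma \ref{lkey}, $(a,b)\mapsto\bR T[a,b](\fX)$ is an $I_n$-diagram which is
functorial in $\fX$ and $T$. By Proposition \ref{pder} it is equivalent to
$(a,b)\mapsto\Tot(T\Wu)[a,b]$. Proposition \ref{pdec} expresses $\cZ_k$ and $E_k$
for $k\leq n+2$, and $d_k$ for $k\leq n+1$, in terms of this diagram.
\end{proof}

\begin{remark}
No convergence is used, so $Y$ need not be good and $T$ need not preserve
homology equivalences. Proposition \ref{pder} also dispenses with the CW bases
required in \cite[\S3.B]{BBC}. For $T$ with values in spectra, apply the theorem to
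$\Omega^\infty\Sigma^jT$ for large $j$. With Example \ref{egs}(b), this gives
\cite[Theorem C]{BG} for all ring spectra and all $Z$ and $Y$.
\end{remark}

For mapping spaces, the source may be truncated as well.

\begin{cor}
For resolvable $Z$ and $Y$, the term $E_{n+2}(\map(Z,-);Y)$ depends functorially
on the pair $(P^n\fM Z,P^n\fM Y)$.
\end{cor}

\begin{proof}
Sending $Z$ to the $n$-stem of $\fM Z$ defines a functor from $\C\op$ to
$\Fun(P^n\A,\Stem_n)$. The target has $n$-truncated mapping spaces, so this functor
factors through $P^n\C\op$. Restrict it to $P^n\A\op$, and extend by colimits to
\[
\Lambda\colon\Fun(P^n\A,\Ss)\to\Fun(P^n\A\times I_n,\Sa).
\]
There is a natural map from $\Lambda(P^n\fM Z)$ to the $n$-stem of $\fM Z$. For a
resolution $Z\to V^\bullet$, its components are the equivalences
$|(\fM V^\bullet)[a,b]|\to(\fM Z)[a,b]$ of Lemma \ref{lres}. So the windows which
appear in Theorem \ref{tmain} are functors of $P^n\fM Z$.
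\end{proof}

For $s=t=0$, Theorem \ref{tmain} says that
\begin{equation}\label{eqcorner}
E_{n+2}^{0,0}(T;Y)=\{\varphi\colon\pi_0\fM Y\to\pi_0T\mid
\varphi\text{ lifts to }P^n\fM Y\to P^nT\}.
\end{equation}
This leads to the converse. Condition (b) below is in the spirit of Bousfield's
obstruction theory \cite{Bo1}.

\begin{thm}\label{tconv}
For resolvable $Y$ and $Y'$ and $n\geq0$, the following are equivalent:
\begin{enumerate}
\item[(a)] $P^n\fM Y\simeq P^n\fM Y'$.
\item[(b)] Some isomorphism $\pi_0\fM Y\to\pi_0\fM Y'$, viewed as an element of
$E_2^{0,0}(\map(Y',-);Y)$, survives to $E_{n+2}$.
\item[(c)] $E_{n+2}^{s,t}(T;Y')\cong E_{n+2}^{s,t}(T;Y)$ for all $t\geq s\geq0$,
naturally in $T\colon\A\to\Sa$.
\item[(d)] $E_{n+2}^{0,0}(T;Y')\cong E_{n+2}^{0,0}(T;Y)$, naturally in reduced $T$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eqcorner} and Lemma \ref{lpizero}, (b) implies (a). By Theorem
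\ref{tmain}, (a) implies (c), which clearly implies (d).

Let $\theta_T$ be as in (d), and put
$\varphi:=\theta_{\fM Y'}(\Id)\in E_{n+2}^{0,0}(\fM Y';Y)$. Any
$x\in E_{n+2}^{0,0}(T;Y')$ lifts to a map $\tilde x$ fitting into a zigzag of
reduced functors
\[
\fM Y'\to P^n\fM Y'\xrightarrow{\ \tilde x\ }P^nT\leftarrow T.
\]
The outer maps induce bijections on $E_{n+2}^{0,0}$, by \eqref{eqcorner}, and the
zigzag carries $\Id$ to $x$. Naturality gives $\theta_T(x)=x\circ\varphi$. In the
same way, $\theta^{-1}$ is composition with some
$\psi\colon\pi_0\fM Y'\to\pi_0\fM Y$. Evaluating $\theta^{-1}\theta$ and
$\theta\theta^{-1}$ on the identity maps shows that $\psi$ is inverse to $\varphi$.
This proves (b).
\end{proof}

\section{Optimality of the truncation}\label{copt}

Our examples rest on two lemmas about functors from a fixed $\infty$-category to
$\Sa$. All maps in them are pointed.

\begin{lemma}\label{lsplit}
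Let $m\geq2$. A lift of $f\colon\fX\to\fY$ to $\fY[m,\infty]$ naturally determines
an equivalence $P^{m-2}\fib(f)\simeq P^{m-2}\fX\times P^{m-2}\Omega\fY$ over
$P^{m-2}\fX$.
\end{lemma}

\begin{proof}
The lift is a nullhomotopy of $\fX\to P^{m-1}\fY$, so it identifies the fiber of
this map with $\fX\times\Omega P^{m-1}\fY$. The map from $\fib(f)$ to that fiber is
a base change of $\ast\to\fY[m,\infty]$. It is therefore $(m-1)$-connected, and
induces an equivalence on $P^{m-2}$.
\end{proof}

\begin{lemma}\label{lraise}
Let $\mu\colon\fU\wedge\fV_+\to\fU'$ be a map such that $\mu(-,v)$ is trivial on
$\pi_j$, for all $j\geq0$, all objects $A$, and all points $v\in\fV(A)$. Then $\mu$
lifts to maps
\[
\mu_j\colon\fU[j,\infty]\wedge\fV_+\to\fU'[j+1,\infty]\qquad(j\geq0),
\]
which are compatible up to homotopy as $j$ varies.
\end{lemma}

\begin{proof}
The source $H_j$ of $\mu_j$ is objectwise $(j-1)$-connected. So the space of
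pointed maps $H_j\to P^j\fU'$ is discrete, and such a map is determined by its
effect on $\pi_j$. Now $\pi_jH_j$ is generated by the images of $\pi_j\fU$ at the
various points $v$ (for $j=0$, it is their union). Hence $H_j\to P^j\fU'$ is null,
and $\mu_j$ exists. For $i\leq j$, the lifts of $H_j\to\fU'$ to $\fU'[i+1,\infty]$
form a torsor over $\map(H_j,\Omega P^i\fU')$. This space is contractible, which
gives the compatibility.
\end{proof}

\supsect{\ref{copt}.A}{Resolutions by spheres}

\begin{prop}\label{psimpopt}
Let $\B$ be as in Example \ref{egs}(c), and let $m\geq2$. Let $Y$ be the fiber of
$x^{m+1}\colon K(\ZZ,2)\to K(\ZZ,2m+2)$, and $Y'=K(\ZZ,2)\times K(\ZZ,2m+1)$. Then
$P^{m-2}\fM_\B Y\simeq P^{m-2}\fM_\B Y'$. For $T=\Omega^\infty(H\QQ\wedge-)$, the
group $E^{m+1}_{0,2m+1}$ is $0$ for $Y$ and $\QQ$ for $Y'$.
\end{prop}

\begin{proof}
Put $\fU_k=\fM_\B K(\ZZ,k)$. The cup product
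$\fU_k\wedge(\fU_2)_+\to\fU_{k+2}$ satisfies the hypothesis of Lemma \ref{lraise},
because the reduced diagonal of a suspension is null. Applying the lemma $m$ times
lifts $\fM_\B(x^{m+1})$ to $\fU_{2m+2}[m,\infty]$. Lemma \ref{lsplit} then gives
the equivalence.

Resolve $Y$ by simply connected wedges of spheres. Then
$\pi_\ast(\Omega W_\bullet)\otimes\QQ$ resolves
$L=\pi_\ast(\Omega Y)\otimes\QQ$ by free graded Lie algebras, whose indecomposables
are $\pi_{\ast+1}TW_\bullet$. So $E^2_{s,\ast}$ is the Lie algebra homology
$H_{s+1}(L)$ (cf.\ \cite{Q}). The same holds for $Y'$. In both cases $L$ is
abelian, so $E^2_{s,\ast}$ is spanned by the monomials of length $s+1$ in a
polynomial generator $\xi$ of total degree $2$ and an exterior generator $\eta$ of
total degree $2m+1$.

The only class in total degree $2m+1$ is $\eta$, with $s=0$. The only one in total
degree $2m+2$ is $\xi^{m+1}$, with $s=m$. The spectral sequences converge to
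reduced rational homology, and $H_{2m+1}(Y;\QQ)=0$ while
$H_{2m+1}(Y';\QQ)=\QQ$. Hence $d^m$ kills $\eta$ for $Y$, and $\eta$ survives for
$Y'$.
\end{proof}

\supsect{\ref{copt}.B}{The unstable Adams spectral sequence}

From now on $E$ is a nonzero ring spectrum and $\A=\A_E$. We abbreviate
$E_r^{s,t}(\Id;Y)$ to $E_r^{s,t}(Y)$, and note that
$E_r^{s,s+k}(Y)=E_r^{s,s}(\fM S^k;Y)$.

\para{Iterated Whitehead products}\label{swhite}
Fix an odd integer $q\geq3$, and let $X=S^q\vee S^q$, with inclusions $x$ and $y$.
Define $w_j\in\pi_{k_j}X$ by
\[
w_0=x,\qquad w_{j+1}=[w_j,y],\qquad k_j=(j+1)(q-1)+1.
\]
Put $\fU_j=\fM S^{k_j}$ and $\fV=\fM S^q$. The Whitehead product map
$S^{k_{j+1}}\to S^{k_j}\vee S^q$ becomes null on projecting to $S^q$, so it induces
$\mu\colon\fU_j\wedge\fV_+\to\fU_{j+1}$. Its suspension is also null, and every
$A\in\A$ is a retract of a loop space. Hence $\mu$ satisfies the hypothesis of
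Lemma \ref{lraise}.

For a space $Y$ equipped with a map $y\colon S^q\to Y$, set
\[
\Phi_j^i(Y):=\pi_0\map(\fM Y,\fU_j[i,\infty]),
\]
and define $\gamma\colon\Phi_j^i(Y)\to\Phi_{j+1}^{i+1}(Y)$ by
$\gamma(u)=\mu_i\circ(u,\fM y)$. This operation preserves base points, is natural
in $(Y,y)$, and commutes with the maps $\Phi^i_j\to\Phi^{i-1}_j$. The element
\[
u_j:=\gamma^j(\fM x)\in\Phi_j^j(X)
\]
is a lift of $\fM w_j$. This says that $w_j$ has Adams filtration at least $j$,
which for ordinary rings goes back to \cite{BK2}.

We next show that the filtration is exactly $j$. The argument plays the Tot tower
against a Goodwillie tower; compare \cite{ArK}.

\begin{prop}\label{pexact}
The composite $\fM X\xrightarrow{\fM w_j}\fU_j\to P^j\fU_j$ is not null.
\end{prop}

\begin{proof}
Let $X\to\Wu$ be a resolution, let $d=k_j-1$, and let $\hat w\in\pi_d\Omega X$ be
adjoint to $w_j$. Suppose the composite is null. By Proposition \ref{pder}, $w_j$
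then vanishes in $\pi_0\Tot_jP^j\Omega^{k_j}\Wu$. By (T1) this set is
$\pi_d\Tot_j\Omega\Wu$, so $\hat w$ vanishes there.

We use the Goodwillie tower $\Sigma^\infty\Omega Y\to\{\Gamma_kY\}_k$, defined
naturally for all pointed spaces $Y$ \cite{Ar,AhK}. It has $\Gamma_0=\ast$, and the
fiber of $\Gamma_kY\to\Gamma_{k-1}Y$ is $\Sigma^{-k}\Sigma^\infty Y^{\wedge k}$.
For $(q-1)$-connected $Y$, the map $\Sigma^\infty\Omega Y\to\Gamma_kY$ is at least
$((k+1)(q-1)-1)$-connected.

\smallskip\noindent\textbf{Step A.} \emph{The image of $\hat w$ in
$\pi_d(E\wedge\Gamma_{j+1}X)$ is nonzero.}
The ring $H_\ast(\Omega X;\ZZ)$ is the tensor algebra on $x$ and $y$. The Hurewicz
image of $\hat w$ is, up to sign, the iterated commutator, in which $xy^j$ has
coefficient $\pm1$. As $d=(j+1)(q-1)$ and $q\geq3$, we have
$H_d(\Omega X)\cong H_d(\Gamma_{j+1}X)$. So some homomorphism
$H_d(\Gamma_{j+1}X)\to\ZZ$ takes the value $1$ on $\hat w$. The finite spectrum
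$\Gamma_{j+1}X$ has dimension $d$, so by Hopf's theorem this homomorphism is
induced by a map to $S^d$. Thus $\hat w\colon S^d\to\Gamma_{j+1}X$ has a left
inverse. The claim follows, since the unit of $E$ is nonzero.

\smallskip\noindent\textbf{Step B.} \emph{For each $\ell\geq1$, the coaugmented
cosimplicial group $\pi_\ast(E\wedge X^{\wedge\ell})\to
\pi_\ast(E\wedge(\Wu)^{\wedge\ell})$ is acyclic.}
Let $I$ be the Brown--Comenetz dual of the sphere, and $K$ any spectrum. The
Pontryagin dual of $\pi_i(E\wedge K\wedge Y)$ is $[Y,\Omega^\infty M]$, where $M$
is the $i$-th suspension of the function spectrum $F(E\wedge K,I)$. This is an
$E$-module, so $\pi_\ast(E\wedge K\wedge X)\to\pi_\ast(E\wedge K\wedge\Wu)$ is
acyclic. Apply this in each direction of the $\ell$-fold cosimplicial group
$\pi_\ast(E\wedge\Wu\wedge\dots\wedge\Wu)$, and use the Eilenberg--Zilber theorem
to pass to the diagonal.

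\smallskip\noindent\textbf{Step C.} For a functor $G$ from $\Sa$ to spectra, put
$D_iG:=\fib(GX\to\Tot_iG\Wu)$, so that $D_{-1}G=GX$. Say that $G$ has \emph{index}
$\leq k$ if $D_{i+k}G\to D_iG$ is zero on $\pi_\ast$ for all $i\geq-1$.

If $\pi_\ast GX\to\pi_\ast G\Wu$ is acyclic, then $G$ has index $\leq1$. To see
this, consider the fiber sequences $D_iG\to D_{i-1}G\to F_iG\Wu$. We claim that
$\pi_\ast D_{i-1}G$ maps isomorphically onto the cocycles in $N^i\pi_\ast G\Wu$.
For $i=0$ this is part of acyclicity. If it holds for $i$, then
$D_iG\to D_{i-1}G$ is zero on $\pi_\ast$, and $\pi_\ast D_iG$ is, up to a shift,
the quotient of $N^i$ by the cocycles. By acyclicity, $d_1$ maps this quotient
isomorphically onto the cocycles in $N^{i+1}$, which proves the claim for $i+1$.

Now let $G'\to G\to G''$ be a fiber sequence in which $G'$ has index $\leq1$ and
$G''$ has index $\leq k$. The image in $\pi_\ast D_{i+1}G$ of a class in
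$\pi_\ast D_{i+k+1}G$ vanishes in $\pi_\ast D_{i+1}G''$. It therefore comes from
$\pi_\ast D_{i+1}G'$, and so vanishes in $\pi_\ast D_iG$. Thus $G$ has index
$\leq k+1$.

By Step B and induction, $G=E\wedge\Gamma_{j+1}$ has index $\leq j+1$. Hence
$\pi_\ast GX\to\pi_\ast\Tot_jG\Wu$ is injective. But the natural map
$\Omega Y\to\Omega^\infty GY$ shows that the image of $\hat w$ vanishes in
$\pi_d\Tot_jG\Wu$. This contradicts Step A.
\end{proof}

\begin{thm}\label{topt}
Let $r\geq3$, $m=r-1$ and $N=k_m+1$. Let $C=X\cup_{w_m}e^N$, with inclusion
$\iota\colon X\to C$, and let $C'=X\vee S^N$. For every ring spectrum $E\neq0$:
\begin{enumerate}
\item[(a)] $P^{r-3}\fM C\simeq P^{r-3}\fM C'$.
\item[(b)] For each $j\geq r-1$, the functor $E_r^{j,j+k_j}(-)$ does not factor
through $P^{r-3}\fM$.
\item[(c)] For each $s\geq0$ and $t=s+k_{s+m}+1$, there is a map between the
$(r-3)$-truncated mapping algebras of two finite complexes whose effect on
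$E_2^{s,t}$ does not preserve $\cZ_r^{s,t}$.
\item[(d)] If $E$ is $H\QQ$, $H\Fp$ or a Morava $K$-theory, then $E_r^{0,N}(C)=0$
and $E_r^{0,N}(C')\neq0$.
\item[(e)] $P^{r-2}\fM C\not\simeq P^{r-2}\fM C'$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) We have $\fM C=\fib(\fM w_m)$. Lemma \ref{lsplit}, applied to the lift $u_m$,
gives
\begin{equation}\label{eqsplit}
P^{m-2}\fM C\simeq P^{m-2}\fM X\times\fY\simeq P^{m-2}\fM C',
\end{equation}
where $\fY:=P^{m-2}\fM S^N$. In particular, $P^{m-2}\fM\iota$ has a section.

\smallskip
(b) Because of this section, a functor which factors through $P^{m-2}\fM$ takes
$\iota$ to an injection. We show that $E_{m+1}^{j,j+k_j}$ does not.

Let $\omega_j\in E_2^{j,j+k_j}(X)=\pi_0\map(\fM X,\fU_j[j,j])$ be the image of
$u_j$. It lifts to every window $\fU_j[j,j+n]$, so it survives to every term. Its
image in $\pi_0\map(\fM X,P^j\fU_j)$ is nontrivial by Proposition \ref{pexact}, so
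it is nonzero in every term, by Theorem \ref{tmain}.

Since $\iota w_m$ is null, $\iota_\ast u_m$ vanishes in $\Phi_m^0(C)$. The map
$\Phi_m^1(C)\to\Phi_m^0(C)$ is injective, because $\map(\fM C,P^0\fU_m)$ is
discrete. So $\iota_\ast u_m$ vanishes in $\Phi_m^1(C)$. Applying $\gamma^{j-m}$,
we find that $\iota_\ast u_j$ vanishes in $\Phi_j^{j-m+1}(C)$, and hence in
$\pi_0\map(\fM C,\fU_j[j-m+1,j])$. By Theorem \ref{tmain} with $n=m-1$, the class
$\iota_\ast\omega_j$ is zero in $E_{m+1}(C)$.

\smallskip
(c) Let $j=s+m$. By (b), $\iota_\ast[\omega_j]=d_m[\xi]$ in $E_m(C)$, for some
$\xi\in\cZ_m^{s,t}(C)$. By Theorem \ref{tmain}, the section in (a) induces maps
$\rho\colon E_k(C)\to E_k(X)$ for $k\leq m$, with $\rho\iota_\ast=\Id$.

Let $D=C\cup_XC$, with inclusions $e,e'\colon C\to D$. Lemma \ref{lsplit}, applied
to $(u_m,u_m)$, gives $P^{m-2}\fM D\simeq P^{m-2}\fM X\times\fY\times\fY$. Here $e$
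and $e'$ induce the two projections onto \eqref{eqsplit}. The map
\[
g=(\Id,\Id,\ast)\colon P^{m-2}\fM C\to P^{m-2}\fM D
\]
therefore satisfies $g_\ast e_\ast=\Id$ and $g_\ast e'_\ast=\iota_\ast\rho$ on
$E_k$ for $k\leq m$.

Put $z=e_\ast\xi-e'_\ast\xi$. Since $e\iota=e'\iota$, we have $d_m[z]=0$, so
$z\in\cZ_{m+1}^{s,t}(D)$. On the other hand,
\[
d_m[g_\ast z]=d_m[\xi-\iota_\ast\rho\xi]
=\iota_\ast\bigl([\omega_j]-d_m[\rho\xi]\bigr).
\]
This is nonzero, because $\iota_\ast$ is injective on $E_m$ and $[\omega_j]$ is not
a boundary. So $g_\ast z\notin\cZ_{m+1}^{s,t}(C)$.

\smallskip
(d) Here $\pi_\ast E$ is concentrated in even degrees, and $\pi_0E$ is a prime
field. Every map from a space $Y$ to an object of $\A$ factors through the unit
$Y\to\Omega^\infty(E\wedge Y)$. So evaluation on the unit is an injection
\[
E_2^{0,N}(Y)=\Hom(\pi_0\fM Y,\pi_0\fM S^N)\hookrightarrow\pi_N(E\wedge Y).
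\]
As $q$ is odd and $N$ is even, $\pi_N(E\wedge X)=0$. Hence the pinch map
$\kappa\colon C\to S^N$ is injective on $E_2^{0,N}$.

Suppose that $0\neq\xi\in E_{m+1}^{0,N}(C)$. Then $\xi\circ\kappa^\ast$ is a nonzero
endomorphism of $\pi_0\fM S^N$. By the injection above, it is multiplication by a
unit of $\pi_0E$. For $A=\Omega^\infty M$ we have an exact sequence
\[
\pi_NA\xrightarrow{\kappa^\ast}[C,A]\xrightarrow{\iota^\ast}[X,A]\to0,
\]
and $\xi\colon[C,A]\to\pi_NA$ is additive, by naturality for the addition of $A$.
So $(\iota^\ast,\xi)$ is an isomorphism, for such $A$ and hence for all $A\in\A$.

By \eqref{eqcorner}, $\xi$ lifts to a map $\tilde\xi$ of $(m-1)$-truncations. By
Lemma \ref{lpizero},
\[
(\fM\iota,\tilde\xi)\colon P^{m-1}\fM C\to P^{m-1}\fM X\times P^{m-1}\fM S^N
=P^{m-1}\fM C'
\]
is an equivalence. Thus $P^{m-1}\fM\iota$ has a section, and Theorem \ref{tmain}
makes $\iota_\ast$ injective on $E_{m+1}$. This contradicts the proof of (b), so
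$E_{m+1}^{0,N}(C)=0$. For $C'$, the inclusion of the retract $S^N$ gives a nonzero
class.

\smallskip
(e) Choose a prime $p$ with $E_{(p)}\neq0$. By \cite[Theorem 3]{HS}, an element in
the homotopy of a $p$-local ring spectrum is nilpotent if its Hurewicz images in
all $K(h)$, $0\leq h\leq\infty$, are nilpotent. Applying this to the unit, we find
$K=K(h)$ with $E\wedge K\neq0$. Here $K(0)=H\QQ$ and $K(\infty)=H\Fp$.

Every $K$-module, including $E\wedge K$, is a wedge of suspensions of $K$
\cite[\S1]{HS}. So every $K$-module is a retract of an $E$-module, and
$\A_K\subseteq\A_E$. An equivalence $P^{r-2}\fM C\simeq P^{r-2}\fM C'$ over $\A_E$
would restrict to one over $\A_K$. By Theorem \ref{tmain}, this would contradict
(d) for $K$.
\end{proof}

\begin{remark}
We have $E_r^{s,t}(\map(S^k,-);Y)=E_r^{s,t+k}(Y)$, and $q$ may be taken
arbitrarily large. So for a suitable sphere $Z$, part (c) applies to $\map(Z,-)$ in
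any prescribed bidegree $t\geq s\geq0$, and part (b) applies whenever
$s\geq r-1$. For $s<r-1$, part (c) excludes a dependence on the $(r-3)$-truncation
which is compatible with the $E_2$-term, as in Theorem \ref{tmain}. In that range,
apart from (d), we do not claim to exclude abstract factorizations which ignore the
$E_2$-term.
\end{remark}

\end{document}
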